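\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\SWAP}{\mathrm{SWAP}}

\title{Optimal Depth for Stabilizer States on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every stabilizer state of $n$ qubits on a line can be prepared in
nearest-neighbor CNOT depth $n+O(n^{3/4})$, without ancillas and without
permuting the output. Depth $n-1$ is necessary, so the leading term is optimal.
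The best previous bound was $3n/2+O(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n$ qubits be placed on a line. A {\em circuit} is a sequence of one-qubit
Clifford gates and of $\CNOT$ gates between neighboring qubits. Its {\em depth}
is the number of layers of $\CNOT$ gates that it needs, when gates on disjoint
qubits may share a layer and one-qubit gates are free. The states that circuits
produce from $|0\cdots0\rangle$ are the {\em stabilizer states}. They include
the graph states and the logical basis states of stabilizer codes.

Let $D(\psi)$ be the least depth of a circuit that prepares the stabilizer state
$\psi$, and let $D_n$ be the maximum of $D(\psi)$ over all stabilizer states of
$n$ qubits. Two kinds of estimates for $D_n$ are known.

1. Lower bounds come from entanglement. A $\CNOT$ gate changes the entanglement
entropy across a cut by at most one, and this gives $D_n\geq n-1$.

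2. Upper bounds come from networks in the spirit of sorting networks. Kutin,
Moulton and Smithline \cite{KMS} used these to implement linear reversible maps
in depth $5n$. Maslov and Roetteler \cite{MR} inserted phase gates into such a
network and obtained a construction that gives $D_n\leq 2n+2$. Maslov and Yang
\cite{MY} developed this method for general Clifford operations. The best bound
that we know of is
$$
D_n\leq n+\lceil n/2\rceil+3,
$$
from the recent paper \cite[Theorem 6]{SC}. That paper also reaches depth $n+3$
if the state is only required up to a permutation of the qubits
\cite[Theorem 7]{SC}.

Our main result closes the gap between the leading constants $1$ and $3/2$.

\begin{Theorem}\label{T:main}
For every $n\geq1$,
$$
n-1\ \leq\ D_n\ \leq\ n+15\,n^{3/4}.
$$
In particular, $D_n/n\to1$.
\end{Theorem}

We work backwards, taking the given state to a product state. Cut the line in
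the middle, and consider the stabilizers supported on one side of the cut.
Suppose that gates on this side make all of them act trivially on the qubit next
to the cut. Then moving the cut past that qubit lowers the entropy by one.
We do this by a {\em sweep}, a sequence of two-qubit operations that runs
towards the cut. The entropy starts at no more than $n/2$, so we can afford
two layers per sweep. For this, each operation must cost at most two $\CNOT$
gates.

The difficulty is that a sweep may have to pass qubits with which it should not
interact, and a plain exchange of two qubits costs three $\CNOT$ gates. We use
Rado's theorem on independent transversals to divide the qubits into two
classes. On the {\em active} qubits there is enough freedom to steer the sweep.
The {\em passive} qubits are all passed by one fixed operation of cost two. The
errors so made cancel, provided that one linear condition holds for each
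interval of passive qubits. After a shallow sorting step there are only
$O(\sqrt n)$ such intervals, and the same conditions serve for about $n^{3/4}$
consecutive sweeps.

Several ingredients come from earlier work. Building sorting networks from
operations of cost two goes back to \cite{KMS}, as does the observation that an
exchange can be made to cost two gates on average. Absorbing $\CZ$ gates into
$\CNOT$ gates by means of phase gates is the method of \cite{MR,MY}. The three
operations that we use also appear, with inserted phase gates, in \cite{SC},
where states on two halves of the line serve as building blocks.
Theorem~\ref{T:pure} below should be regarded as a version of the graph state
circuits of that paper. Local disentangling of stabilizer states is studied in
\cite{MSSP}. What is new here is the division into active and passive qubits,
and its use in Section~\ref{sec:cut}.

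The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
records the form of Rado's theorem that we need. In Section~\ref{sec:sweeps} we
construct sweeps, and treat the base case of an interval that is not entangled
with the rest of the line. In Section~\ref{sec:cut} we reduce an arbitrary state
to this case and prove the upper bound. Section~\ref{sec:consequences} contains
the lower bound and some consequences. In particular, almost all states are
about as hard as the worst one.

\begin{Theorem}\label{T:random}
Let $\psi$ be a uniformly random stabilizer state of $n$ qubits, and let $j\geq1$
be an integer. With probability at least $1-2^{2-j}$,
$$
n+1-2j\ \leq\ D(\psi)\ \leq\ n+15\,n^{3/4}.
$$
\end{Theorem}

We have not optimized the error term, and our explicit bound is smaller than
that of \cite{SC} only for large $n$. We conjecture that $D_n=n+O(1)$.

\section{Notation and Preliminaries}\label{sec:prelim}

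All vector spaces are over $\F_2$. States and gates are considered up to a
global phase.

\subsection{Stabilizer states}

We identify the Pauli operator $\prod_s X_s^{a_s}Z_s^{b_s}$, up to phase, with
the vector $(a_s,b_s)_s$ in $V=\F_2^{2n}$. Its {\em support} is the set of $s$
with $(a_s,b_s)\neq(0,0)$. A subspace of $V$ is {\em isotropic} if the
corresponding operators commute. An isotropic subspace supported on $m$ qubits
has dimension at most $m$. The Pauli operators that fix a stabilizer state up to
sign form an isotropic subspace $\Lambda$ of dimension $n$. Every such subspace
arises from exactly $2^n$ stabilizer states.

For a set $I$ of qubits, let $\Lambda_I$ be the space of vectors of $\Lambda$
supported in $I$. The {\em entropy} of $I$ is
\begin{equation}\label{eq:entropy}
S(I)=|I|-\dim\Lambda_I .
\end{equation}
By \cite{FCYBC}, the Schmidt rank of the state across $I$ and its complement is
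$2^{S(I)}$. Hence $I$ and its complement have the same entropy, and
$S(I)\leq|I|$. If $S(I)=0$, the state is the tensor product of stabilizer states
on $I$ and on its complement, and we call $I$ {\em pure}.

The inverse of a circuit has the same depth, and one-qubit gates take any product
stabilizer state to $|0\cdots0\rangle$. So $D(\psi)$ is also the least depth of a
circuit that takes $\psi$ to a product of one-qubit states. For two qubits, one
$\CNOT$ gate is enough.

\subsection{Labels}

Let $N$ be a subspace of $V$. The {\em label} of the qubit $s$ is the pair
$(\alpha_s,\beta_s)$ of linear forms on $N$ given by the coordinates $a_s$ and
$b_s$. We call $\alpha_s$ its {\em $X$-part} and $\beta_s$ its {\em $Z$-part}. The
label is $(0,0)$ exactly when no vector of $N$ has $s$ in its support.

A Clifford gate maps $N$ isomorphically onto another subspace, and we identify
$N$ with its image. Thus the labels lie in the fixed space $N^*\times N^*$, and
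they change as follows.
\begin{enumerate}
\item One-qubit gates on $s$ realize every invertible linear substitution of
$(\alpha_s,\beta_s)$.
\item The $\CNOT$ gate from $u$ to $v$ adds $\alpha_u$ to $\alpha_v$, and adds
$\beta_v$ to $\beta_u$.
\item The $\CZ$ gate on $u$ and $v$ adds $\alpha_u$ to $\beta_v$, and adds
$\alpha_v$ to $\beta_u$.
\item The $\SWAP$ gate exchanges two labels.
\end{enumerate}

For a set $T$ of qubits, let $J_T\subseteq N^*$ be the span of all the $X$-parts
and $Z$-parts of the qubits in $T$. Define the {\em surplus} of $T$ by
$$
\sigma(T)=|T|-\dim J_T .
$$
One-qubit gates change neither $J_T$ nor $\sigma(T)$.

We use the defect form of Rado's theorem \cite{Rado,Perfect}. It states that if
$(\Pi_s)_{s\in T}$ is a finite family of subspaces of a finite-dimensional vector
space, then the largest dimension spanned by vectors $x_s\in\Pi_s$, one for each
$s\in T$, is
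\begin{equation}\label{eq:rado}
\min_{T'\subseteq T}\Bigl(|T\setminus T'|+\dim\sum_{s\in T'}\Pi_s\Bigr).
\end{equation}

\begin{Lemma}\label{L:rado}
Let $W$ be a set of qubits.
\begin{enumerate}
\item Suppose that $T$ has the largest surplus among the subsets of $W$. Then,
after suitable one-qubit gates, the $X$-parts of the qubits in $T$ span $J_T$.
\item Suppose that $N$ is isotropic and supported in $W$. Then, after suitable
one-qubit gates, the $X$-parts of the qubits in $W$ span $N^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Pi_s$ be the span of $\alpha_s$ and $\beta_s$. The expression
\eqref{eq:rado} equals
$$
|T|-\max_{T'\subseteq T}\sigma(T')=|T|-\sigma(T)=\dim J_T .
$$
So there are $x_s\in\Pi_s$ that span $J_T$. A nonzero $x_s$ is one of
$\alpha_s$, $\beta_s$, $\alpha_s+\beta_s$, and a one-qubit gate makes it the
$X$-part of $s$. This proves (1).

In (2) we have $J_W=N^*$. For $T\subseteq W$, the vectors of $N$ annihilated by
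$J_T$ form an isotropic subspace supported in $W\setminus T$. Therefore
$\dim N-\dim J_T\leq|W|-|T|$, which says that $\sigma(T)\leq\sigma(W)$. Now
apply (1) with $T=W$.
\end{proof}

The second part is the familiar reduction to graph form; see \cite{VDD}.

\subsection{Sides and layers}

A {\em side} is an interval of qubits, numbered $1,2,\dots$ starting from one of
its ends. Of two neighboring qubits in a side, the one with the smaller number is
the {\em inner} one and the other is the {\em outer} one. A {\em cut} divides the
line into two sides, both numbered away from the cut. The entropy of the cut is
the common entropy of its sides.

We build circuits gate by gate. Each $\CNOT$ gate is assigned a {\em layer}. This
is a positive integer, larger than the layers of all earlier $\CNOT$ gates on
either of its two qubits. The depth is then at most the largest layer used.

\begin{Definition}
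A side is {\em ready at time $\theta$} if, for every $y$, all $\CNOT$ gates
applied so far to its $y$-th qubit lie in layers at most $\theta-2y$.
\end{Definition}

A side that is ready at time $\theta$ is ready at all later times. Before any
gate has been applied, every side is ready at every time.

\section{Sweeps}\label{sec:sweeps}

Consider two neighboring qubits in a side. Let the outer one have label $(A,B)$
and the inner one have label $(\alpha,\beta)$. We use three operations, which we
call {\em boxes}. Their effect on the labels is as follows.
\begin{center}
\begin{tabular}{c|l|c|c}
box & gates, in order & new outer label & new inner label\\
\hline
$P$ & $\CNOT$ from outer to inner, $\SWAP$ & $(\alpha+A,\ \beta)$ & $(A,\ B+\beta)$\\
$Q$ & $\CNOT$ from inner to outer, $\SWAP$ & $(\alpha,\ \beta+B)$ & $(A+\alpha,\ B)$\\
$R$ & $\CNOT$ from inner to outer & $(\alpha+A,\ B)$ & $(\alpha,\ B+\beta)$
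\end{tabular}
\end{center}
To {\em twist} a box is to follow it by a $\CZ$ gate on the same two qubits.

Every box, twisted or not, costs at most two $\CNOT$ gates. Indeed, $\SWAP$ is a
product of three $\CNOT$ gates in alternating directions, and the first can be
chosen to cancel the gate before it. Furthermore, a $\CNOT$ gate followed by
$\CZ$ is a controlled-$ZX$ gate, which is a single $\CNOT$ gate up to one-qubit
phase gates.

\begin{Definition}
A {\em sweep} on the first $w$ qubits of a side is a sequence of boxes, possibly
twisted, applied in order to the pairs
$$
(u,u-1),\ (u-1,u-2),\ \dots,\ (2,1)
$$
for some $1\leq u\leq w$. For $u=1$ the sequence is empty.
\end{Definition}

It is helpful to think of a sweep as moving one label, the {\em carrier}, from
qubit $u$ to qubit $1$. After each box the carrier is the new inner label, and
the new outer label is {\em left behind}.

The goal of this section is the following base case.

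\begin{Theorem}\label{T:pure}
Suppose that a side with $w$ qubits is pure and is ready at a time
$\theta\geq2w$. Then its state can be taken to a product of one-qubit states by
gates within the side, using no layer beyond $\theta$.
\end{Theorem}

The proof rests on two lemmas, one on the algebra of a sweep and one on its
timing. We state them in the generality that Section~\ref{sec:cut} requires.

Fix a subspace $N$ of $V$, and suppose that each of the first $w$ qubits of a side
has been declared {\em active} or {\em passive}. A {\em run} is a maximal interval
of passive qubits among these $w$ qubits.

\begin{Definition}\label{D:admissible}
Let $J$ be a subspace of $N^*$. The division into active and passive qubits is
{\em $J$-admissible} if
\begin{enumerate}
\item the $X$-parts of the active qubits span $J$, and their $Z$-parts lie in $J$;
\item the $Z$-parts of the qubits in each run sum to zero.
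\end{enumerate}
\end{Definition}

Note that there is no condition on the $X$-parts of the passive qubits.

\begin{Lemma}\label{L:sweep}
Suppose that the first $w$ qubits of a side have a $J$-admissible division with
$a$ active qubits, where $a>\dim J$. Then there is a sweep on these qubits after
which qubit $1$ has label $(0,0)$, and the qubits $2,\dots,w$ have a
$J$-admissible division with $a-1$ active qubits.
\end{Lemma}

\begin{proof}
Write $(\alpha_s,\beta_s)$ for the labels before the sweep, and let $u$ be the
outermost active qubit. Since $a>\dim J$, there is a nonempty set $K$ of active
qubits with $\sum_{s\in K}\alpha_s=0$. Let $s_0$ be its largest element. For
$s=u-1,\dots,1$, we apply to the pair $(s+1,s)$ the box
$$
\begin{cases}
R & \text{if } s=s_0,\\
Q & \text{if } s\in K \text{ and } s<s_0,\\
P & \text{otherwise.}
\end{cases}
$$
We call this box $s$. The twists will be chosen below, and only at active $s$.
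We declare the qubit $s+1$, which holds the label left behind by box $s$, to be
active if $s$ was active and passive if $s$ was passive. The qubits beyond $u$
stay passive. The new sequence of types is thus the old one with the entry $u$
deleted. In particular, $a-1$ qubits are active.

We first follow the $X$-parts, which do not depend on the twists. The $X$-part of
the carrier starts as $\alpha_u$. A box $P$ keeps it, the box $R$ replaces it by
$\alpha_{s_0}$, and a box $Q$ at $s$ adds $\alpha_s$ to it. So it ends as
$\sum_{s\in K}\alpha_s=0$; this includes the case $s_0=u$, in which $R$ is not
used. Let $\alpha'_s$ be the $X$-part left behind by box $s$.

At a passive $s$ the box is $P$, and the $X$-part of the carrier is unchanged. At
an active $s$ the box makes an invertible linear substitution of that $X$-part and
$\alpha_s$. Hence the $X$-parts of the carrier and of the other active labels
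together span $J$ at every stage. At the end the carrier contributes zero, so
\begin{equation}\label{eq:span}
\text{the forms $\alpha'_s$, for active $s<u$, span $J$.}
\end{equation}

Next we follow the $Z$-part of the carrier. The boxes $P$ and $R$ at $s$ add
$\beta_s$ to it, the box $Q$ adds nothing, and a twist at $s$ adds $\alpha'_s$.
Its final value is therefore
\begin{equation}\label{eq:finalZ}
\beta_u+\sum_{\substack{s<u\\ \text{box $s$ is not $Q$}}}\beta_s
+\sum_{\text{$s$ twisted}}\alpha'_s .
\end{equation}
Every passive $s<u$ occurs in the first sum. These qubits form complete runs,
because $u$ is active, so together they contribute zero. It follows that the first
two terms of \eqref{eq:finalZ} add up to an element of $J$. By \eqref{eq:span}, we
can choose the twists at active qubits so that \eqref{eq:finalZ} vanishes. Then
qubit $1$ ends with the label $(0,0)$.

It remains to check that the new division is $J$-admissible. An untwisted box $P$
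leaves behind the $Z$-part $\beta_s$. So the passive qubits keep their $Z$-parts.
Each new run comes from one old run or from two, so the second condition of
Definition~\ref{D:admissible} holds.

The new active $X$-parts span $J$ by \eqref{eq:span}. When the carrier reaches an
active qubit $s$, the passive qubits that it has passed form complete runs. At
that moment both of its parts therefore lie in $J$. The $Z$-part left behind by
box $s$ is a linear combination of these two parts, $\alpha_s$ and $\beta_s$, so
it lies in $J$ as well.
\end{proof}

\begin{Example}
Let $N$ be spanned by $X_1Z_2X_3$ and $Z_1X_2$, and let $e,f$ be the dual basis of
$N^*$. The labels of the qubits $1,2,3$ are $(e,f)$, $(f,e)$, $(e,0)$. Take all
three to be active, with $J=N^*$ and $K=\{1,3\}$. The box $P$ on $(3,2)$ leaves
$(e+f,e)$ behind, and the carrier becomes $(e,e)$. The box $Q$ on $(2,1)$ leaves
$(e,e+f)$ behind, and the carrier becomes $(0,e)$. Twisting this last box makes
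the carrier $(0,0)$. The two generators have become $Y_2Y_3$ and $Z_2X_3$.
\end{Example}

\begin{Lemma}\label{L:timing}
Suppose that a side is ready at a time $\theta\geq2w$. Any sweep on its first $w$
qubits can be assigned layers so that the following hold.
\begin{enumerate}
\item The sweep uses no layer beyond $\theta$.
\item The side obtained by deleting qubit $1$ is ready at time $\theta+2$.
\item Suppose that the side is one of the two sides of a cut, both ready at time
$\theta$. If the cut is moved past qubit $1$, then both new sides are ready at
time $\theta+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put the box on $(y+1,y)$ in the layers $\theta-2y+1$ and $\theta-2y+2$. These are
positive. They come after the layers of the box on $(y+2,y+1)$, and after those of
all earlier gates on the qubits $y$ and $y+1$. This gives a valid assignment, and
(1) is clear.

For $y\geq2$, the last layer used on qubit $y$ is at most $(\theta+2)-2(y-1)$,
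and its new number is $y-1$. This proves (2).

In (3), qubit $1$ becomes the first qubit of the opposite side, and its last layer
is at most $\theta=(\theta+2)-2$. The $y$-th qubit of the opposite side becomes
the $(y+1)$-st, and its last layer is at most $\theta-2y=(\theta+2)-2(y+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pure}]
We use induction on $w$. For $w\leq1$ there is nothing to do, and for $w=2$ one
$\CNOT$ gate in layer $\theta$ suffices.

Let $w\geq3$. Since the side is pure, the interval $W=\{2,\dots,w\}$ has the same
entropy as qubit $1$, which is at most one. By \eqref{eq:entropy}, there is a
subspace $N\subseteq\Lambda_W$ of dimension $w-2$. By Lemma~\ref{L:rado}(2), after
one-qubit gates the $X$-parts on $W$ span $N^*$. Declaring all $w-1$ qubits of $W$
active gives an $N^*$-admissible division. Lemma~\ref{L:sweep}, applied to the
side $W$, now provides a sweep after which $N$ is supported in $\{3,\dots,w\}$.
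This interval is then pure, and hence so is $\{1,2\}$.

Before the sweep, the side $W$ is ready at time $\theta-2\geq2(w-1)$. By
Lemma~\ref{L:timing}, the sweep uses no layer beyond $\theta-2$, and afterwards the
side $\{3,\dots,w\}$ is ready at time $\theta$. We disentangle the qubits $1$ and
$2$ with one $\CNOT$ gate in layer $\theta$, and apply the induction hypothesis to
the others.
\end{proof}

Applying the theorem to the whole line, with $\theta=2n$, gives the following.

\begin{Corollary}\label{C:2n}
For every $n$, we have $D_n\leq2n$.
\end{Corollary}

\section{Cutting the Line}\label{sec:cut}

We now show that any state can be separated into two nearly equal pure sides, in
about the time that Theorem~\ref{T:pure} needs to finish them.

\begin{Theorem}\label{T:cut}
Let $n\geq64$. For every stabilizer state of $n$ qubits there are a circuit, a cut
and a time $\theta\leq n+15n^{3/4}$ with the following properties. After the
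circuit, both sides of the cut are pure and ready at time $\theta$, and each has
at most $\theta/2$ qubits.
\end{Theorem}

Two lemmas are needed. The first is the main step. It lowers the entropy at
almost the full rate, and its sweeps stay close enough to the cut to be used early
in the circuit. The second lowers the entropy exactly to zero, but its sweeps may
run through a whole side.

\begin{Lemma}\label{L:batch}
Suppose that a cut has entropy at most $E$, and that both of its sides are ready
at time $\theta$. Choose one of the sides, and let $m$ be its size. Let $b$ and
$k$ be positive integers with $k\leq E\leq m$, and put
$$
w=m-E+k.
$$
Assume that $w\leq b^2$ and $\theta\geq2w$. Then we can apply gates within the
chosen side, and move the cut $k$ places into it, so that the new cut has entropy
at most $E-k+b$ and both of its sides are ready at time $\theta+2k+5b$.
\end{Lemma}

\begin{proof}
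By \eqref{eq:entropy}, there is a subspace $N\subseteq\Lambda$ of dimension $m-E$
that is supported in the chosen side. Let $W$ consist of the first $w$ qubits of
this side; note that $w\leq m$. The support of $N$ need not lie in $W$.

Choose $T\subseteq W$ of largest surplus. Then
\begin{equation}\label{eq:surplus}
|T|-\dim J_T=\sigma(T)\geq\sigma(W)\geq w-\dim N=k .
\end{equation}
By Lemma~\ref{L:rado}(1), after one-qubit gates the $X$-parts of the qubits in $T$
span $J_T$. Declare the qubits of $T$ active and the other qubits of $W$ passive.
The first condition of Definition~\ref{D:admissible} then holds for $J_T$.

To arrange the second condition, divide $W$ into at most $b$ consecutive blocks of
at most $b$ qubits each. Within each block, use $\SWAP$ gates to move the active
qubits to the inner end; the types move with the labels. Odd--even transposition
sorting does this in at most $b$ rounds, hence in at most $3b$ layers. For a block
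whose first qubit is $y_0$, we use the layers
$$
\theta-2y_0+1,\ \dots,\ \theta-2y_0+3b .
$$
These are positive, and they come after all earlier gates on the block. Each qubit
$y$ of the block has $y<y_0+b$, so that $\theta-2y_0+3b\leq\theta+5b-2y$. Thus both
sides are now ready at time $\theta+5b$.

For each block, add up the $Z$-parts of its passive qubits. Let $N'\subseteq N$ be
the common kernel of these linear forms. There are at most $b$ of them, so
$$
\dim N'\geq m-E-b .
$$
From now on we take labels with respect to $N'$, and we let $J$ be the image of
$J_T$ under the restriction map $N^*\to(N')^*$. The passive qubits of a block form
an interval, and every run is a union of such intervals. Hence the division of $W$
is $J$-admissible. By \eqref{eq:surplus}, it has at least $\dim J+k$ active qubits.

We may therefore apply Lemma~\ref{L:sweep} $k$ times. After each sweep we move the
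cut past the qubit that has received the label $(0,0)$, and the next sweep acts on
the remaining qubits of $W$. By Lemma~\ref{L:timing}(3), both sides of the final
cut are ready at time $\theta+5b+2k$.

All gates were applied within the chosen side, and the $k$ qubits that have left
it have label $(0,0)$. So $N'$ is supported on the remaining $m-k$ qubits. By
\eqref{eq:entropy}, their entropy is at most
$$
(m-k)-(m-E-b)=E-k+b. \qedhere
$$
\end{proof}

\begin{Lemma}\label{L:exact}
Suppose that a cut has entropy $s$, and that both of its sides are ready at time
$\theta$. Choose one of the sides, and assume that its size $m$ satisfies
$\theta\geq2m$. Then we can apply gates within this side, and move the cut $s$
places into it, so that both sides of the new cut are pure and ready at time
$\theta+2s$.
\end{Lemma}

\begin{proof}
Let $N$ be the space of all vectors of $\Lambda$ supported in the chosen side. It
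is isotropic of dimension $m-s$. By Lemma~\ref{L:rado}(2), after one-qubit gates
we obtain an $N^*$-admissible division by declaring all $m$ qubits active. Apply
Lemmas~\ref{L:sweep} and~\ref{L:timing}(3) $s$ times. Afterwards $N$ is supported
on the remaining $m-s$ qubits, so the new cut has entropy zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cut}]
Put
$$
p=\lfloor n/2\rfloor,\qquad b=\lceil n^{1/2}\rceil,\qquad k=\lceil n^{3/4}\rceil .
$$
Since $n\geq64$, we have $2b\leq k\leq p$. For $j\geq0$, define
$$
E_j=p-j(k-b),\qquad \theta_j=4k+j(2k+5b),
$$
and let $h$ be the least index with $E_h<k$. Then $h\geq1$, and
$E_h=E_{h-1}-k+b>0$.

We start with the cut that has $p$ qubits on its left, and apply
Lemma~\ref{L:batch} $h$ times. In step $j=0,1,\dots,h-1$ we choose the right side
if $j$ is even and the left side if $j$ is odd. The number of qubits to the left of
the cut thus alternates between $p$ and $p+k$, and the size $m$ of the chosen side
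always satisfies $p\leq m\leq p+k$.

We claim that after $j$ steps the cut has entropy at most $E_j$, and both sides
are ready at time $\theta_j$. This is true for $j=0$. Suppose that it is true for
some $j<h$. Then $k\leq E_j\leq m$, and the number $w=m-E_j+k$ satisfies
$$
w\leq n\leq b^2,\qquad 2w\leq2\bigl(2k+j(k-b)\bigr)\leq\theta_j .
$$
So Lemma~\ref{L:batch} applies, and it gives the claim for $j+1$.

After $h$ steps, the entropy $s$ of the cut is less than $k$. Since
$p=E_h+h(k-b)<k+hk$, we also have
\begin{equation}\label{eq:size}
2(p+k)\leq\theta_h .
\end{equation}
We can therefore apply Lemma~\ref{L:exact}, to the right side if $h$ is even and
to the left side if $h$ is odd. Both sides become pure, and they are ready at time
$\theta=\theta_h+2k$. The final cut has between $p$ and $p+k$ qubits on its left.
So each side has at most $p+k$ qubits, which is at most $\theta/2$ by
\eqref{eq:size}.

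Finally, we estimate $\theta$. From $E_h>0$ we get $h(k-b)\leq p$. Since
$k-b\geq k/2$, this also gives $h\leq n/k\leq n^{1/4}$. Hence
$$
\theta=6k+2h(k-b)+7hb\ \leq\ n+6k+7n^{1/4}b .
$$
For $n\geq64$ we have $k\leq1.05\,n^{3/4}$ and $b\leq\frac98n^{1/2}$. Therefore
$\theta\leq n+15n^{3/4}$.
\end{proof}

\begin{Corollary}\label{C:upper}
For every $n$, we have $D_n\leq n+15n^{3/4}$.
\end{Corollary}

\begin{proof}
For $n<64$ this follows from Corollary~\ref{C:2n}. For $n\geq64$, apply
Theorem~\ref{T:cut}, and then apply Theorem~\ref{T:pure} to each of the two sides.
The resulting circuit takes the state to a product of one-qubit states, and it
uses no layer beyond $\theta$.
\end{proof}

\section{Optimality and Consequences}\label{sec:consequences}

We include the standard entanglement argument for the lower bound. Let
$x=\lceil n/2\rceil$, and put
$$
I=\{1,\dots,x-1\},\qquad I'=\{x+1,\dots,n\}.
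$$

\begin{Lemma}\label{L:lower}
Every stabilizer state $\psi$ satisfies
$$
D(\psi)\ \geq\ n-1-\dim\Lambda_I-\dim\Lambda_{I'} .
$$
\end{Lemma}

\begin{proof}
A $\CNOT$ gate is a sum of two tensor products of one-qubit operators. So it at
most doubles the Schmidt rank across the cut between its qubits, and it leaves the
Schmidt rank across every other cut unchanged. A circuit that prepares $\psi$ thus
has at least $S(I)$ such gates on $(x-1,x)$, and at least $S(I')$ on $(x,x+1)$. All
of them involve qubit $x$, so they lie in different layers. Now use
\eqref{eq:entropy} and $|I|+|I'|=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The upper bound is Corollary~\ref{C:upper}. For the lower bound, put the qubits
$s$ and $n+1-s$ in a Bell pair for each $s\leq n/2$. If $n$ is odd, put the middle
qubit in the state $|0\rangle$. Neither $I$ nor $I'$ contains both qubits of a
pair, so $\Lambda_I=\Lambda_{I'}=0$. Apply Lemma~\ref{L:lower}.
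\end{proof}

\begin{proof}[Proof of Theorem \ref{T:random}]
The Clifford group is transitive on the nonzero vectors of $V$. Hence each of them
lies in $\Lambda$ with probability $(2^n-1)/(4^n-1)=1/(2^n+1)$. Since
$|I|\leq n/2$, the expected number of elements of $\Lambda_I$ is
$$
1+\frac{4^{|I|}-1}{2^n+1}<2 .
$$
By Markov's inequality, $\dim\Lambda_I\geq j$ with probability less than
$2^{1-j}$, and the same holds for $I'$. Outside these two events,
Lemma~\ref{L:lower} gives $D(\psi)\geq n+1-2j$. The upper bound holds for every
state.
\end{proof}

The upper bound also applies to the simultaneous measurement of Pauli operators.

\begin{Corollary}
For any family of commuting Pauli operators on a line of $n$ qubits, there is a
circuit of depth at most $n+15n^{3/4}$ that conjugates each of them to a product of
$Z$ operators, up to sign.
\end{Corollary}

\begin{proof}
Extend the span of the family to an isotropic subspace of dimension $n$, and take
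a stabilizer state $\psi$ that corresponds to it. The inverse of a circuit that
prepares $\psi$ maps this subspace onto the span of $Z_1,\dots,Z_n$.
\end{proof}

Our argument does not determine the second-order term of $D_n$. There are about
$n/(2k)$ applications of Lemma~\ref{L:batch}. Each spends $O(b)$ layers on sorting
and loses up to $b$ units of entropy reduction to the conditions on runs, while
the beginning and the end of the process cost $O(k)$ layers. Balancing these terms
gives the exponent $3/4$. We choose the active set and the conditions afresh in
each application, and keeping them from one application to the next seems a natural
way to approach the conjecture $D_n=n+O(1)$.

\end{document}
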